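\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{stw}[tw]{Proposition}
\newenvironment{dow}{\par\noindent{\it Proof.}}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}{\mathbb{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}_b}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Reflected BSDEs and continuous solutions of the obstacle problem
for divergence form PDEs with critically singular generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the obstacle problem for a semilinear parabolic equation in
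divergence form with measurable coefficients. The Lipschitz coefficient $b$
of the nonlinearity with respect to the gradient may be unbounded. We prove
that the problem has a unique continuous solution, represented by a reflected
backward stochastic differential equation from every starting point, whenever
$b$ has form-bound $\delta\le1$. This range is exact: in dimension $d\ge2$
uniqueness can fail for every $\delta>1$. The data are subject to a uniform
integrability condition, which we show to be necessary for the class of
nonlinearities considered. In the Lipschitz case it admits integrable
terminal values and free terms of Kato class.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\em Key words or phrases:} Reflected BSDE, Obstacle problem,
Divergence form operator, Form-bounded coefficient, Kato class.}}

\section{Introduction}

Let $Q_T=[0,T]\times\R^d$ and let $a$ be a Borel function on $Q_T$ whose
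values are symmetric matrices with $\lambda I\le a\le\Lambda I$, where
$0<\lambda\le\Lambda$. Put $\sigma=a^{1/2}$ and
$A_t=\frac12\mathrm{div}(a\nabla)$. Given a terminal value $\varphi$, a
generator $f$ and an obstacle $h$, we look for a continuous function $u$ and
a positive measure $\mu$ such that
\begin{equation}\label{op}
\frac{\partial u}{\partial t}+A_tu=-f_u-\mu,\quad u(T)=\varphi,\quad u\ge h,
\quad\int(u-h)\,d\mu=0,
\end{equation}
where $f_u=f(\cdot,\cdot,u,\sigma\nabla u)$. We also want to represent
$(u,\mu)$ by a reflected backward stochastic differential equation (RBSDE).

For non-divergence operators with regular coefficients such a representation
goes back to \cite{EKPPQ}. For $A_t$ it was obtained by Klimsiak \cite{K1},
who built on Rozkosz's results \cite{Roz} on the Cauchy problem. Let
$(X,P_{s,x})$ be the diffusion associated with $A_t$ and let $p$ be its
transition density. In \cite{K1} the generator is uniformly Lipschitz in
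$(y,z)$, the obstacle is continuous and bounded above by a polynomial,
$\varphi$ and $g=|f(\cdot,\cdot,0,0)|$ are square-integrable with a polynomial
weight, and
\begin{equation}\label{old}
(s,x)\mapsto E_{s,x}\int_s^Tg^2(t,X_t)\,dt\quad\mbox{is locally bounded on }
[0,T)\times\R^d.
\end{equation}
The main theorem of \cite{K1} says that (\ref{op}) then has a unique continuous
solution, and that for every $(s,x)\in[0,T)\times\R^d$ the solution $(Y,Z,K)$ of
the RBSDE under $P_{s,x}$ satisfies
\begin{equation}\label{rep}
(Y_t,Z_t)=(u(t,X_t),\sigma\nabla u(t,X_t)),
\end{equation}
\begin{equation}\label{rev}
E_{s,x}\int_s^T\xi(t,X_t)\,dK_t
=\int_{(s,T)\times\R^d}\xi(t,y)p(s,x,t,y)\,d\mu(t,y).
\end{equation}

Later work has dealt with irregular obstacles \cite{K2} and with measure data
\cite{KR}. There the solution need not be continuous and the representation
holds quasi-everywhere. The generator is uniformly Lipschitz in the gradient
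or does not depend on it. Elliptic problems with unbounded lower order
coefficients are treated by BSDEs in \cite{Zh}, in the subcritical case, and
analytically in \cite{FGMZ}.

Our aim is to find how far the hypotheses of \cite{K1} can be relaxed if one
keeps uniqueness, continuity and the representation from every point. We say
that a function $b\ge0$ has {\em form-bound} $\delta$ if there is
$\kappa\in\Lp_1(0,T)$ such that for a.e. $t$,
\[
\|b(t)\eta\|_2^2\le\delta\|\sigma(t)\nabla\eta\|_2^2+\kappa(t)\|\eta\|_2^2,
\quad\eta\in W^1_2(\R^d).
\]
The closest results known to us concern the linear equation without obstacle,
with $a=I$ and a drift of modulus $b$. For $\delta<1$ Kinzebulatov and
Sem\"enov constructed martingale solutions \cite{KS1} and, for time-independent
drifts, a Feller semigroup \cite{KS2}. For $\delta=1$ a semigroup in an Orlicz
space was constructed in \cite{Ki,KS2}, with no assertion of continuity of
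solutions. (Our value $\delta=1$ is the value $4$ in the normalization of these
papers.)

We use the following hypotheses.
\begin{enumerate}
\item[(H1)] $\varphi:\R^d\to\R$ is Borel, $h\in C(Q_T)$ or $h\equiv-\infty$, and
$h(T,\cdot)\le\varphi$.
\item[(H2)] $f:Q_T\times\R\times\R^d\to\R$ is Borel, and there are $L\ge0$ and Borel
functions $b,g:Q_T\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[a)] $|f(t,x,0,0)|\le g(t,x)$ and
\[
|f(t,x,y,z)-f(t,x,y',z')|\le L|y-y'|+b(t,x)|z-z'|.
\]
\item[b)] There are $0\le\gamma<4/d$, $C_0\ge0$ and $0\le\kappa\in\Lp_1(0,T)$ such
that for a.e. $t$, all $\eps\in(0,1]$ and all $\eta\in W^1_2(\R^d)$,
\begin{equation}\label{form}
\|b(t)\eta\|_2^2\le(1+\eps)\|\sigma(t)\nabla\eta\|_2^2
+(\kappa(t)+C_0e^{\gamma/\eps})\|\eta\|_2^2.
\end{equation}
\end{enumerate}
\item[(H3)] As $N\to\infty$, the function
\begin{align*}
\Delta_N(s,x)=\sup_\tau\EE_{s,x}\Big(&(|\varphi(X_T)|-N)^++(h(\tau,X_\tau)-N)^+\\
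&+\int_s^T(g(t,X_t)-N)^+dt\Big)
\end{align*}
tends to zero locally uniformly on $[0,T)\times\R^d$.
\end{enumerate}
In (H3), $\tau$ runs over stopping times with values in $[s,T]$, and $\EE_{s,x}$
is the supremum of expectations under the Girsanov transforms of $P_{s,x}$ by
bounded drifts dominated by $b$ (see Section \ref{s21}).

Condition (H2b) holds if $b$ is the sum of a constant and a function with
form-bound $\delta\le1$. Examples are $b\in\Lp_{p,q}(Q_T)$ with $p\ge2$, $q<\infty$,
$2/q+d/p\le1$ and, for $d\ge3$, the function $b(x)=\sqrt\lambda\,(d-2)/(2|x|)$, which
carries the best constant of Hardy's inequality.

We prove that under (H1)--(H3) problem (\ref{op}) has exactly one continuous
solution in a natural class of uniformly integrable functions. It is the
limit of the penalization scheme, and (\ref{rep}), (\ref{rev}) hold for every
starting point (Theorems \ref{uniq} and \ref{main}). Since $\int_s^Tb^2(t,X_t)\,dt$
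may be infinite almost surely, the RBSDE is in general posed on $(s,T]$, with
$Y$ continuous on $[s,T]$. Its integrals converge at $s$ as well if $b$ is
bounded, or if $h$ is locally H\"older continuous and $g$ satisfies a Morrey
condition.

The hypotheses are sharp in two respects. First, if $d\ge2$, then for every
$\delta>1$ there is a generator with form-bound $\delta$ for which both
(\ref{op}) and the RBSDE have two bounded solutions (Theorem \ref{sharp}). Thus
$\delta\le1$ is the exact range of well-posedness. For $d\ge3$ the example satisfies
(\ref{form}) with any prescribed $\gamma>4/(d-2)$, so the order $e^{\gamma/\eps}$ is
exact too. We do not know what happens for $4/d\le\gamma\le4/(d-2)$. Secondly, for
given $\varphi,h,b,g$, condition (H3) is necessary and sufficient for
solvability in our class for all $f$ satisfying (H2a) (Theorem \ref{nec}).

Corollaries \ref{lip} and \ref{sing} give explicit conditions for (H3). For
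bounded $b$ it suffices that $h^+$ has exponential growth, $\varphi$ and $g$ are
integrable with an exponential weight, and $g$ is locally of Kato class. This
contains the setting of \cite{K1}. For every $b$ satisfying (H2b) one may take
$g\in\Lp_{p,q}(Q_T)$ with $2/q+d/p<2$, whereas the corresponding range in
\cite{K1} is $2/q+d/p<1$.

Under (H2b) the equation is not coercive in $\Lp_2$, and Gaussian bounds for
the linearized operators fail in general. They are replaced by Proposition
\ref{key}, which is the main new step. Its proof follows Nash's idea
\cite{Nash} of estimating an entropy and a moment together. At $\delta=1$ the
Boltzmann entropy stays bounded (this is dual to the estimate of \cite{Ki}),
but it yields no gradient bound. We use an entropy which behaves like
$z(\log z)^{1-\alpha}$ at infinity and like $-z^q$ at zero, and we apply
(\ref{form}) with a different $\eps$ on each level of the density. The remaining
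tools are classical: Markovian projection \cite{Gy}, penalization
\cite{EKPPQ}, and reduction of oscillation in the manner of \cite{KrS}.

We end with notation. We put $\breve Q_T=(0,T)\times\R^d$,
$\LL=\frac{\partial}{\partial t}+A_t$ and
$Q(s,x,r)=([s,s+r^2]\times\bar B(x,r))\cap Q_T$. The letters $\KK,\KK'$ denote
compact subsets of $[0,T)\times\R^d$, and $|E|$ is the Lebesgue measure of $E$.
$\Lp_{p,q}(Q_T)$ stands for $\Lp_q(0,T;\Lp_p(\R^d))$, and $C_c$ for continuous functions
with compact support. In integrals along the path of $X$ we often write
$\int V\,dt$ for $\int V(t,X_t)\,dt$. The constants $c,C>0$ may change from line to
line. In Section \ref{s2}, unless stated otherwise, they depend only on
$d,\lambda,\Lambda,T,\gamma,C_0$ and $\|\kappa\|_1$.

\section{Preliminary results}\label{s2}

Throughout this section (H1) and (H2) are assumed. Taking a cut-off function
and $\eps=1$ in (\ref{form}) gives
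\begin{equation}\label{b2}
\int_{Q(s,x,r)}b^2\le Cr^d,\quad r\le\sqrt T.
\end{equation}

\subsection{Symmetric diffusions and singular drifts}\label{s21}

Let $X$ be the canonical process on $C([0,T],\R^d)$, let $\{P_{s,x}\}$ be the strong
Markov family associated with $A_t$ (see \cite{Str,Roz}), and let
$\{\mathcal G^s_t\}$ be its completed natural filtration. Integrating $\sigma^{-1}$
against the martingale additive functional in the decomposition of $X$ gives an
additive functional $B$ which is a Wiener process under each $P_{s,x}$ (see
\cite{Roz} and \cite[Section 2.1]{K1}). We use two known results.
\begin{enumerate}
\item[(A)] (Aronson \cite{Aro}.) For bounded Borel $\bar\beta,V$, the operator
$A_t+\bar\beta\cdot\sigma\nabla-V$ has a fundamental solution $\bar p(s,x,t,y)$. It is
continuous for $s<t$ and represents weak solutions of the Cauchy problem. It has
two-sided Gaussian bounds with constants depending only on
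$d,\lambda,\Lambda,T,\|\bar\beta\|_\infty,\|V\|_\infty$. The function
$\rho=\bar p(s,x,\cdot,\cdot)$ is a weak solution of
\begin{equation}\label{fp}
\frac{\partial\rho}{\partial t}=A_t\rho-\mathrm{div}(\rho\sigma\bar\beta)-V\rho,\quad t>s.
\end{equation}
For $\bar\beta=0$, $V=0$ we get $p$, which has integral one in $x$ and in $y$.
\item[(R)] (Rozkosz \cite{Roz}; see also \cite[Section 2.1]{K1}.) Let $F$ be
uniformly Lipschitz in $(y,z)$, and let $\chi$ and $F(\cdot,\cdot,0,0)$ be bounded and
square-integrable. Then the weak solution $v\in\Lp_2(0,T;W^1_2(\R^d))$ of
$\LL v=-F_v$, $v(T)=\chi$, is continuous on $[0,T)\times\R^d$. For every $(s,x)$ the
pair $(v,\sigma\nabla v)(t,X_t)$ is a square-integrable solution, under $P_{s,x}$, of
\[
Y_t=\chi(X_T)+\int_t^TF(\theta,X_\theta,Y_\theta,Z_\theta)\,d\theta
-\int_t^TZ_\theta\,dB_\theta,\quad t\in[s,T].
\]
By the usual a priori estimate for BSDEs, $v$ is bounded.
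\end{enumerate}

For a progressively measurable $\beta$ with $\int_s^T|\beta|^2dt<\infty$ a.s., put
\[
\Gamma^\beta=\exp\Big(\int_s^T\beta\,dB-\frac12\int_s^T|\beta|^2dt\Big),\quad
dP^\beta_{s,x}=\Gamma^\beta dP_{s,x},\quad B^\beta=B-\int_s^\cdot\beta\,dt.
\]
We call $\beta$ {\em admissible} if it is bounded and $|\beta_t|\le b(t,X_t)$. With
suprema over admissible $\beta$, we set
\[
\EE_{s,x}\xi=\sup_\beta E^\beta_{s,x}\xi,\qquad
\PP_{s,x}(\cdot)=\sup_\beta P^\beta_{s,x}(\cdot).
\]
Let $\tau$ be a stopping time. By the strong Markov property and additivity of
$B$, the conditional law of the path after $\tau$ under $P^\beta_{s,x}$, given
$\mathcal G^s_\tau$, is $P^{\beta'}_{\tau,X_\tau}$. Here $\beta'$ is the admissible drift
obtained from $\beta$ by freezing the past. Bounds which hold for all admissible
drifts may therefore be applied after $\tau$. We refer to this as
{\em conditioning}.

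\begin{lm}\label{proj}
Let $\beta$ be admissible, let $V\ge0$ be bounded and Borel, and let
$e_t=\exp(-\int_s^tV\,d\theta)$. There is a bounded Borel field $\bar\beta$ with
$|\bar\beta|\le b$ such that $E^\beta_{s,x}(e_t;X_t\in dy)=\rho(t,y)\,dy$ for all
$t\in(s,T]$, where $\rho$ is as in {\rm(A)}.
\end{lm}
\begin{dow}
Let $\bar\beta$ be the density of the measure
$E^\beta_{s,x}(e_t\beta_t;X_t\in dy)\,dt$ with respect to $E^\beta_{s,x}(e_t;X_t\in dy)\,dt$.
We may take $|\bar\beta|\le b\wedge\|\beta\|_\infty$. For $t_1\in(s,T]$ and $\chi\in C_c(\R^d)$
let $v$ solve $\LL v+\bar\beta\cdot\sigma\nabla v-Vv=0$, $v(t_1)=\chi$. By (R), with
$Z_t=\sigma\nabla v(t,X_t)$,
\[
e_{t_1}\chi(X_{t_1})=v(s,x)+\int_s^{t_1}e_tZ_t\cdot(\beta_t-\bar\beta(t,X_t))\,dt
+\int_s^{t_1}e_tZ_t\,dB^\beta_t.
\]
By Schwarz's inequality $E^\beta_{s,x}(\int_s^{t_1}|Z|^2dt)^{1/2}<\infty$. Hence the second
integral has mean zero under $P^\beta_{s,x}$. So does the first, by the definition of
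$\bar\beta$. Since $v(s,x)=\int\chi\rho(t_1)$, the lemma follows.
\end{dow}

\begin{stw}\label{key}
There is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that for all
$x\in\R^d$, $0\le s<s+2r^2\le T$, Borel sets $E$ and Borel functions $V\ge0$,
\begin{align}
\EE_{s,x}|X_{s+2r^2}-x|&\le Cr,\label{mom}\\
\PP_{s,x}(X_{s+2r^2}\in E)&\le\omega(r^{-d}|E|),\label{ac}\\
\EE_{s,x}\Big(1\wedge\int_{s+r^2}^{s+2r^2}V\,dt\Big)&\le\omega(r^{-d}\|V\|_{\Lp_1(Q_T)}).
\label{occ}
\end{align}
\end{stw}
\begin{dow}
We may assume that $V$ is bounded, vanishes for $t<s+r^2$, and has integral at
most $r^d$. Fix an admissible $\beta$ and take $\bar\beta,\rho$ from Lemma \ref{proj}.
Substitute $(s+r^2t,x+ry)$ for $(t,y)$, and multiply $\rho$ by $r^d$, the functions
$b,\bar\beta$ by $r$, and $V,\kappa,C_0$ by $r^2$. This preserves (\ref{fp}) and
(\ref{form}) and does not increase $\|\kappa\|_1$. Since $r^2\le T$, we may thus work
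with $s=0$, $x=0$, $r=1$. Below, integrals without limits are over $\R^d$. Note that
$\int\rho(t)\le1$.
\medskip

{\em Step 1. The entropy.} Since $\gamma<4/d$, we can choose $0<k<\alpha<1$ and
$\nu<2/d$ with $\gamma<2k\nu$. Let $j_0$ be a large integer, and put
\[
\ell(z)=j_0^3\vee\log z,\qquad q=1-\alpha j_0^{-3}.
\]
We require $q>d/(d+1)$ and $2-q<1+\nu<q+2/d$. Further requirements on $j_0$ appear
in Step 2. Let $G(z)=z^{q/2}$ if $\log z\le j_0^3$, and let
$G(z)=c\,z^{1/2}(\log z)^{-\alpha/2}$ otherwise, with $c$ chosen to make $G$ continuous. Then
\[
2zG'(z)=(1-\alpha/\ell(z))G(z).
\]
Let $\Phi$ satisfy $\Phi''=G^2/z^2$ on $(0,\infty)$ and $\Phi(z)=-z^q/(q(1-q))$ near zero.
The function $\Phi$ is convex, $\Phi(0)=0$, and $\Phi'(z)/(\log z)^{1-\alpha}$ has a
positive limit at infinity. With $\Psi(z)=z(\log^+z)^{1-\alpha}$ this gives
\begin{equation}\label{Phi}
c\Psi(z)-C(z^q\wedge1)\le\Phi(z)\le z\Phi'(z)\le C\Psi(z).
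\end{equation}
Put
\[
H(t)=\int\Phi(\rho),\quad I(t)=\int|\nabla\rho^{q/2}|^2,\quad
S=1+\sup_{0<t\le2}\int\rho^q,
\]
and write $\ell=\ell(\rho)$, $\eta=G(\rho)$, $W=\eta\,\sigma\nabla\rho/(2\rho)$. Thus
$\sigma\nabla\eta=(1-\alpha/\ell)W$.

By (A), $S$ is finite, and on $[t_0,2]\times\R^d$, $t_0>0$, the function $\rho$ is bounded
and locally bounded away from zero. On this set $\Phi''(\rho)$ is comparable with
$\rho^{q-2}$ and $\Phi'(\rho)=O(\rho^{q-1})$, with constants which may depend on $\beta,t_0$.
Test (\ref{fp}) with $\Phi'(\rho)\zeta^2$, where $\zeta$ is a cut-off function in space.
Young's inequality shows that $\int_{t_0}^2I\,dt<\infty$. We can therefore let
$\zeta\uparrow1$. It follows that $H$ is locally absolutely continuous on $(0,2]$ and that
\begin{equation}\label{H1}
H'+\int V\rho\Phi'(\rho)=\int(-2|W|^2+2\eta\bar\beta\cdot W)\le\int b^2\eta^2-\int|W|^2.
\end{equation}

{\em Step 2. Localization in the level of $\rho$.} Take $\chi\in C_c^\infty(-1,1)$ with
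$\sum_{j\in\mathbb Z}\chi^2(\cdot-j)=1$. For $j\ge j_0$ put
\[
\chi_j=\chi(\ell^{1/3}-j),\qquad\eps_j=2k(j+1)^{-3}.
\]
Since $\sum_{j\ge j_0}\chi_j^2=1$, the mixed terms cancel, as in the IMS localization
formula, and
\[
\sum_j|\sigma\nabla(\chi_j\eta)|^2=|\sigma\nabla\eta|^2+\eta^2\sum_j|\sigma\nabla\chi_j|^2
\le\big((1-\alpha/\ell)^2+C_\chi\ell^{-4/3}\big)|W|^2,
\]
where $C_\chi$ depends only on $\chi$. On the support of $\chi_j$ we have
$(j-1)^3\le\ell\le(j+1)^3$. Hence $\eps_j\le2k/\ell$ there, and also
$\gamma/\eps_j\le\nu\ell$ if $j_0$ is large. Since $k<\alpha$, we can fix $j_0$ so large that in
addition
\[
(1+2k/\ell)\big((1-\alpha/\ell)^2+C_\chi\ell^{-4/3}\big)\le1-(\alpha-k)/\ell
\quad\mbox{for }\ell\ge j_0^3.
\]
Apply (\ref{form}) to $\chi_j\eta$ with $\eps=\eps_j$ and sum over $j$. We get
\begin{equation}\label{H2}
\int b^2\eta^2\le\int|W|^2-(\alpha-k)\int\frac{|W|^2}{\ell}
+C\int(1+\kappa+\rho^\nu)\eta^2.
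\end{equation}

Since $G^2(z)/\ell(z)\ge cz^q$, we have $\int|W|^2/\ell\ge cI$. Since
$\eta^2\le C(\rho^q+\rho)$, the last term in (\ref{H2}) is at most
$C(1+\kappa)S+C\int\rho^{1+\nu}$. The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{gn}
\int\rho^{q+2/d}\le CI\Big(\int\rho\Big)^{2/d}\le CI.
\end{equation}
As $1+\nu<q+2/d$, it follows that $\int\rho^{1+\nu}\le\eps I+C_\eps$ for each $\eps>0$.
Thus (\ref{H1}) and (\ref{H2}) yield
\begin{equation}\label{H3}
H'+\int V\rho\Phi'(\rho)+cI\le C_1(1+\kappa)S.
\end{equation}

{\em Step 3. A bound independent of the initial singularity.} By (\ref{Phi}),
Schwarz's inequality and (\ref{gn}),
\[
H\le C\Big(\int\rho\,(\log^+\rho)^{2-2\alpha}\Big)^{1/2}\le CI^{1/2}.
\]
On $(0,1)$ we have $V=0$, so $\tilde H(t)=H(t)-C_1S\int_0^t(1+\kappa)\,d\theta$ satisfies
$\tilde H'\le-c(\tilde H^+)^2$ there. This forces $\tilde H(1)\le1/c$, and hence
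$H(1)\le CS$. Integrating (\ref{H3}) over $[1,2]$ and using (\ref{Phi}) and
$\|V\|_1\le1$, we obtain
\begin{equation}\label{H4}
\int\Psi(\rho(2))+\int_1^2\Big(I+\int V\Psi(\rho)\Big)dt\le CS.
\end{equation}

{\em Step 4. The moment.} Let $V=0$. Let $M$ be the supremum of
$(t-s)^{-1/2}E^\beta_{s,x}|X_t-x|$ over $t\in(s,T]$, in the original variables. It is
finite by (A). In the new variables $m(t)=\int|y|\rho(t,y)\,dy\le M\sqrt t$. Since
$q/(1-q)>d$, H\"older's inequality gives $\int\rho^q\le C(1+m)^q$, so
\begin{equation}\label{SM}
S\le C(1+M)^q.
\end{equation}
Test (\ref{fp}) with cut-offs of $|y|$. Then use (\ref{form}) for $\rho^{q/2}$ with
$\eps=1$, and (\ref{gn}), (\ref{H4}). This gives
\begin{align*}
m(2)-m(1)&\le C\int_1^2\!\!\int(|\nabla\rho|+b\rho)\\
&\le C\int_1^2\!\!\int(|\nabla\rho^{q/2}|^2+b^2\rho^q+\rho^{2-q})\le CS.
\end{align*}
Hence $m(2)\le M+C(1+M)^q$. The supremum of $m(2)$ over all permitted $r$ equals
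$\sqrt2M$. As $q<1$, we conclude that $M\le C$, which is (\ref{mom}).

By (\ref{SM}), $S\le C$ if $V=0$. By Lemma \ref{proj}, for fixed $\beta$ the function
$\rho$ is largest when $V=0$, so $S\le C$ in general. For $N>1$ we have
$\rho\le N+(\log N)^{\alpha-1}\Psi(\rho)$. Therefore (\ref{H4}), used without and with $V$,
gives
\[
P^\beta_{0,0}(X_2\in E)\le N|E|+C(\log N)^{\alpha-1},
\]
\[
E^\beta_{0,0}(1-e_2)=\int_1^2\!\!\int V\rho\le N\|V\|_1+C(\log N)^{\alpha-1}.
\]
Since $1\wedge z\le2(1-e^{-z})$, minimizing over $N$ proves (\ref{ac}) and (\ref{occ}).
\end{dow}

\begin{wn}\label{cor}
\begin{enumerate}
\item[\rm(i)] For all $R>0$ and $s<t\le T$,
\begin{equation}\label{tail}
\PP_{s,x}\Big(\sup_{s\le\theta\le t}|X_\theta-x|\ge R\Big)\le Ce^{-cR^2/(t-s)}.
\end{equation}
\item[\rm(ii)] Let $\eps>0$. If $\chi_n\to0$ in $\Lp_1^{loc}(\R^d)$ and $0\le V_n\to0$ in
$\Lp_1^{loc}((0,T]\times\R^d)$, then
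\[
\EE_{s,x}(1\wedge|\chi_n(X_t)|)\to0,\qquad
\EE_{s,x}\Big(1\wedge\int_t^TV_n\,d\theta\Big)\to0
\]
uniformly in $(s,x)\in\KK$ and $t\in[s+\eps,T]$.
\end{enumerate}
\end{wn}
\begin{dow}
Let $\tau$ be the exit time from $B(x,r)$. By (\ref{mom}) and conditioning,
\[
rP^\beta_{s,x}(\tau\le t)\le E^\beta_{s,x}(|X_t-x|+|X_t-X_{\tau\wedge t}|)\le C\sqrt{t-s}.
\]
Hence $E^\beta_{s,x}(e^{-N(\tau-s)};\tau\le T)\le C/(r\sqrt N)$. This is at most $e^{-1}$ for
$N=C_2r^{-2}$ with a suitable $C_2$. To move a distance $R$, the path must leave $n$
successive balls of radius $r=R/n$. By conditioning, the probability in
(\ref{tail}) is therefore at most $\exp(C_2n^2(t-s)R^{-2}-n)$. Taking
$n=\lfloor R^2/(2C_2(t-s))\rfloor$ proves (i).

In (ii) we may, by (i), restrict $\chi_n$ and $V_n$ to a fixed ball. We then apply
(\ref{ac}). We also apply (\ref{occ}) to $V_n\one_{[t,T]}$ on the intervals
$[s+2^{-i-1}(T-s),s+2^{-i}(T-s)]$, of which boundedly many meet $[s+\eps,T]$.
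\end{dow}

\begin{lm}\label{gir}
Let $t_0\in(s,T]$. Then $\int_{t_0}^Tb^2dt<\infty$, $P_{s,x}$-a.s. Let $\beta$ be
progressively measurable and bounded on $[s,t_0]$, with $|\beta_t|\le b(t,X_t)$. Then
$P^\beta_{s,x}$ is a probability measure equivalent to $P_{s,x}$, and
$E^\beta_{s,x}\xi\le\EE_{s,x}\xi$ for all $\xi\ge0$.
\end{lm}
\begin{dow}
Let $\Omega_n=\{\int_{t_0}^Tb^2dt<n\}$. By (\ref{b2}) and Corollary \ref{cor}(ii) with
$V_n=b^2/n$, we have $\PP_{s,x}(\Omega_n^c)\to0$. The drifts
$\beta^m=\beta\one_{\{|\beta|\le m\}}$ are admissible, and
$\Gamma^{\beta^m}\to\Gamma^\beta>0$ in probability. We have
$E_{s,x}(\Gamma^{\beta^m};\Omega_n^c)\le\PP_{s,x}(\Omega_n^c)$. Moreover
$(\Gamma^{\beta^m})^2=\Gamma^{2\beta^m}\exp\int_s^T|\beta^m|^2dt$, so the sequence
$\{\Gamma^{\beta^m}\}$ is bounded in $\Lp_2(\Omega_n)$ for each $n$. It is therefore
uniformly integrable, and the assertions follow.
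\end{dow}

\begin{lm}\label{low}
There is $c_1\in(0,1)$ with the following property. If $r^2\le t_1-s\le2r^2$,
$E\subset\bar B(x,2r)$ and $|E|\ge\frac12|B(0,r)|$, then
$P^\beta_{s,x}(X_{t_1}\in E)\ge c_1$ for every admissible $\beta$.
\end{lm}
\begin{dow}
Let $t_0=(s+t_1)/2$ and $w(y)=E_{t_0,y}\int_{t_0}^{t_1}b^2dt$. By (\ref{b2}) and the upper
bound for $p$, $\int_{B(x,Rr)}w\le C_Rr^d$. By (\ref{tail}), Chebyshev's inequality and
(\ref{ac}), we can fix $R$ and then $N$ so that
\[
P^\beta_{s,x}(X_{t_0}\in F)\ge1/2,\quad\mbox{where }F=\{y\in B(x,Rr):w(y)\le N\}.
\]
Let $y\in F$. The lower bound for $p$ gives $P_{t_0,y}(X_{t_1}\in E)\ge c$. For an
admissible $\beta'$ on $[t_0,t_1]$ we have $E_{t_0,y}|\log\Gamma^{\beta'}|\le\sqrt N+N/2$. So
there is a constant $N'$ such that $P_{t_0,y}(\Gamma^{\beta'}<e^{-N'})\le c/2$. Hence
$P^{\beta'}_{t_0,y}(X_{t_1}\in E)\ge ce^{-N'}/2$, and conditioning at $t_0$ completes the proof.
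\end{dow}

\subsection{Reflected BSDEs}

Fix $(s,x)\in[0,T)\times\R^d$. A process $Y$ is {\em of class} $(D_b)$ if
\begin{equation}\label{classD}
\lim_{N\to\infty}\sup_\tau\EE_{s,x}(|Y_\tau|-N)^+=0.
\end{equation}
For $b=0$ this is the usual class (D). For bounded $b$ it contains all $Y$ with
$E_{s,x}\sup_t|Y_t|^2<\infty$, by H\"older's inequality. We often use the inequality
\begin{equation}\label{ui}
|\xi|\le N(1\wedge|\xi|)+(|\xi|-N)^+,\quad N\ge1,
\end{equation}
to pass from $\EE_{s,x}(1\wedge|\xi_n|)\to0$ to $\EE_{s,x}|\xi_n|\to0$.
\medskip

\noindent{\em Definition.} A solution of RBSDE$(\varphi,f,h)$ under $P_{s,x}$ is a triple
$(Y,Z,K)$ such that
\begin{enumerate}
\item[(i)] $Y$ is adapted, continuous on $[s,T]$ and of class $(D_b)$, and $Z$ is
progressively measurable,
\item[(ii)] $K$ is a positive random measure on $(s,T]$, and for each $t_0>s$ the
process $K(t_0,t]$, $t\in[t_0,T]$, is finite, continuous and adapted,
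\item[(iii)] almost surely, for all $t\in(s,T]$,
\begin{equation}\label{fin}
\int_t^T(|f(\theta,X_\theta,Y_\theta,Z_\theta)|+|Z_\theta|^2)\,d\theta+K(t,T]<\infty,
\end{equation}
\[
Y_t=\varphi(X_T)+\int_t^Tf(\theta,X_\theta,Y_\theta,Z_\theta)\,d\theta+K(t,T]
-\int_t^TZ_\theta\,dB_\theta,
\]
\item[(iv)] $Y_t\ge h(t,X_t)$ on $[s,T]$, and $K\{t:Y_t>h(t,X_t)\}=0$.
\end{enumerate}
The solution is {\em proper} if (\ref{fin}) holds for $t=s$. The equation then holds
for $t=s$ as well.
\medskip

The initial time is treated separately because $\int_0^T|X_t|^{-2}dt=\infty$ a.s. for a
Wiener process started at the origin. In the next lemma, $dD\ge dD'$ means that
$D-D'$ is nondecreasing.

\begin{lm}\label{comp}
Let $s\le\tau_1\le\tau_2\le T$ be stopping times, let $L'\ge0$, and let $G\ge0$ be
progressively measurable. Let $D\ge0$ be continuous, adapted and of class $(D_b)$ on
$[\tau_1,\tau_2]$. Suppose that for each $t_0>s$, on $[\tau_1\vee t_0,\tau_2]$,
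\begin{equation}\label{sub}
dD_t\ge-(L'D_t+b(t,X_t)|Z_t|+G_t)\,dt+Z_t\,dB_t,
\end{equation}
where $|Z|^2+G$ is a.s. integrable on that interval. Then
\[
\EE_{s,x}D_{\tau_1}\le e^{L'T}\EE_{s,x}\Big(D_{\tau_2}+\int_{\tau_1}^{\tau_2}G_t\,dt\Big).
\]
\end{lm}
\begin{dow}
Fix an admissible $\beta'$ and put $\tau=(\tau_1\vee t_0)\wedge\tau_2$. Let $\beta=\beta'$ on
$[s,\tau]$, $\beta=bZ/|Z|$ on $(\tau,\tau_2]$ (with $0/0=0$), and $\beta=0$ afterwards. Lemma
\ref{gir} applies to $\beta$. Under $P^\beta_{s,x}$ the process $D$ is of class (D), and
$e^{L't}D_t+\int_\tau^te^{L'\theta}G_\theta\,d\theta$ is a local submartingale on
$[\tau,\tau_2]$. Hence
\[
E^{\beta'}_{s,x}D_\tau=E^\beta_{s,x}D_\tau
\le e^{L'T}\EE_{s,x}\Big(D_{\tau_2}+\int_{\tau_1}^{\tau_2}G_t\,dt\Big).
\]
Let $t_0\downarrow s$ and use Fatou's lemma.
\end{dow}

\subsection{Obstacle problem}

{\em Definition.} A solution of OP$(\varphi,f,h)$ is a pair $(u,\mu)$, where
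$u\in C([0,T)\times\R^d)$ and $\mu$ is a positive Radon measure on $\breve Q_T$, such that
\begin{enumerate}
\item[(a)] $\nabla u\in\Lp_2^{loc}(\breve Q_T)$, $f_u\in\Lp_1^{loc}(\breve Q_T)$, and
$\LL u=-f_u-\mu$ in the sense of distributions on $\breve Q_T$,
\item[(b)] $u(t)\to\varphi$ in $\Lp_1^{loc}(\R^d)$ as $t\uparrow T$,
\item[(c)] $u\ge h$ and $\mu\{u>h\}=0$.
\end{enumerate}
We put $u(T)=\varphi$, and we write $u\in\DD$ if $Y_t=u(t,X_t)$ satisfies (\ref{classD})
locally uniformly in $(s,x)\in[0,T)\times\R^d$. By (\ref{tail}), $\DD$ contains every $u$ of
at most exponential growth on $Q_T$. If $h\equiv-\infty$, then $\mu=0$ and we speak of
PDE$(\varphi,f)$.

\begin{lm}\label{term}
If $u\in\DD$ satisfies {\rm(b)}, then $\EE_{s,x}|u(t,X_t)-\varphi(X_T)|\to0$ as $t\uparrow T$,
uniformly in $(s,x)\in\KK$.
\end{lm}
\begin{dow}
Take $\chi_k\in C_c(\R^d)$ converging to $\varphi$ in $\Lp_1^{loc}$. The quantity
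$|u(t,X_t)-\varphi(X_T)|$ is at most
\[
|u(t)-\varphi|(X_t)+|\varphi-\chi_k|(X_t)+|\chi_k(X_t)-\chi_k(X_T)|+|\chi_k-\varphi|(X_T).
\]
Let $t\uparrow T$ and then $k\to\infty$. By Corollary \ref{cor},
$\EE_{s,x}(1\wedge|u(t,X_t)-\varphi(X_T)|)\to0$ uniformly on $\KK$. Now use (\ref{ui}).
\end{dow}

Let $\WW$ be the set of $v\in C(\breve Q_T)$ such that $\nabla v\in\Lp_2^{loc}(\breve Q_T)$ and
$\LL v$ is locally a finite signed measure. For $v,w\in\WW$ and $\Theta\in C^2(\R)$,
\begin{equation}\label{chain}
\begin{split}
\LL\Theta(v)&=\Theta'(v)\LL v+\tfrac12\Theta''(v)|\sigma\nabla v|^2,\\
\LL(vw)&=v\LL w+w\LL v+a\nabla v\cdot\nabla w.
\end{split}
\end{equation}
To get the first formula, mollify the equation for $v$ in $(t,x)$ and multiply by
$\Theta'(v_\eps)$, where $v_\eps$ is the mollification of $v$. One can pass to the limit
because $v_\eps\to v$ locally uniformly and $\nabla v_\eps\to\nabla v$ in $\Lp_2^{loc}$. The second
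formula follows by polarization.

\begin{lm}\label{cac}
Let $Q=Q(s,x,2r)\subset[0,T)\times\R^d$. Suppose that $v\in\WW$ is bounded on $Q$ and
$\LL v\le G+b|\sigma\nabla v|$ there, with $G\ge0$. Then
\[
\int_{Q(s,x,r)}|\nabla v|^2\le Cr^d(\osc_Qv)^2+C\osc_Qv\int_QG.
\]
\end{lm}
\begin{dow}
Let $w=\sup_Qv-v$. By (\ref{chain}),
$|\sigma\nabla w|^2\le\LL(w^2)+2w(G+b|\sigma\nabla w|)$ in $Q$. Let $\zeta$ be a cut-off function
between $B(x,r)$ and $B(x,2r)$. Integrate against $\zeta^2$ over $[t_0,s+r^2]$, use Young's
inequality and (\ref{b2}), and let $t_0\downarrow s$.
\end{dow}

The next lemma does not use (H2). It is a version, for continuous functions and
all starting points, of the correspondence between measures and additive
functionals in \cite{K2}.

\begin{lm}\label{ito}
Let $u\in\WW$ and $\LL u=-F-\mu$, where $F\in\Lp_1^{loc}(\breve Q_T)$ and $\mu\ge0$. For every
$(s,x)\in[0,T)\times\R^d$ there is a positive, adapted, atomless random Radon measure $K$ on
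$(s,T)$ such that, $P_{s,x}$-a.s. on compact subintervals of $(s,T)$,
\begin{equation}\label{itof}
du(t,X_t)=-F(t,X_t)\,dt-dK_t+\sigma\nabla u(t,X_t)\,dB_t.
\end{equation}
Moreover, (\ref{rev}) holds for every Borel $\xi\ge0$.
\end{lm}
\begin{dow}
Let $U_n$ be the integral operator on $Q_T$ with kernel
$\one_{\{s<t\}}e^{-n(t-s)}p(s,x,t,y)$, and let $U_n^*$ be its adjoint. For
$\psi\in C_c(\breve Q_T)$ both $nU_n\psi$ and $nU_n^*\psi$ converge to $\psi$ uniformly and in
$\Lp_1$. Also $\|nU_n\nu\|_1\le|\nu|(Q_T)$ for finite measures $\nu$. Hence $nU_n\psi\to\psi$ in
$\Lp_1$ for every $\psi\in\Lp_1(Q_T)$.

Suppose first that $u,F,\mu$ have compact support in $\breve Q_T$, and put $\nu=F+\mu$.
Testing the equation with mollifications of $U_n^*\psi$, $\psi\in C_c(\breve Q_T)$, gives
$u-nU_nu=U_n\nu$ a.e. Therefore $u_n=nU_nu$ solves
\[
\LL u_n=-n(u-u_n)=-nU_n\nu,\quad u_n(T)=0,
\]
and (R) applies to it. We have $u_n\to u$ uniformly. By the energy equality,
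\[
\|\sigma\nabla(u_n-u_m)\|^2_{\Lp_2(Q_T)}\le4\|u_n-u_m\|_\infty|\nu|(Q_T),
\]
so $\nabla u_n\to\nabla u$ in $\Lp_2(Q_T)$.

By (R), formula (\ref{itof}) holds for $u_n$, with $nU_nF$ in place of $F$ and
$dK^n=nU_n\mu(t,X_t)\,dt$. Let $t_0>s$. The density $p(s,x,t,y)$ is bounded for $t\ge t_0$. So
all terms other than $K^n(t_0,\cdot]$ converge in $\Lp_1(P_{s,x})$, in the supremum norm on
$[t_0,T]$. Then $K^n(t_0,\cdot]$ converges in the same sense, which gives (\ref{itof}). Since
$nU_n\mu\to\mu$ vaguely, (\ref{rev}) follows for $\xi\in C_c((s,T)\times\R^d)$, and hence for Borel
$\xi\ge0$.

In the general case let $O$ be open and relatively compact in $\breve Q_T$. Take
$\psi\in C_c(\breve Q_T)$ equal to $1$ on $O$, and $n$ with $\|nU_n\psi-\psi\|_\infty<1/3$. Put
$\zeta=\Theta(nU_n\psi)$, where $\Theta\ge0$ is smooth, $\Theta=0$ on $(-\infty,1/3]$ and $\Theta=1$ on
$[2/3,\infty)$. Then $\zeta$ has compact support and equals $1$ on $O$, and $\LL\zeta\in\Lp_1$ by
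(\ref{chain}). Again by (\ref{chain}), $\LL(u\zeta)=-\tilde F-\zeta\mu$, where $\tilde F\in\Lp_1$ and
$\tilde F=F$ on $O$. Apply the first part to $u\zeta$ and let $O\uparrow\breve Q_T$. The resulting
measures $K$ are consistent, because (\ref{itof}) determines them.
\end{dow}

\section{Existence, uniqueness and stochastic representation}

Uniqueness does not require (H3).

\begin{tw}\label{uniq}
Assume (H1), (H2). Then OP$(\varphi,f,h)$ has at most one solution with $u\in\DD$. For each
$(s,x)\in[0,T)\times\R^d$, RBSDE$(\varphi,f,h)$ has at most one solution.
\end{tw}
\begin{dow}
Let $(Y,Z,K)$ and $(Y',Z',K')$ solve the RBSDE. On $\{Y>Y'\}$ we have $Y>h$, so $K$ does not
charge this set. By Tanaka's formula and (H2a), $D=(Y-Y')^+$ satisfies (\ref{sub}) with
$L'=L$, $G=0$ and $\one_{\{Y>Y'\}}(Z-Z')$ in place of $Z$. Since $D_T=0$, Lemma \ref{comp} gives
$D=0$. By symmetry $Y=Y'$. Uniqueness of the semimartingale decomposition gives $Z=Z'$
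and $K=K'$.

If $(u,\mu)$ and $(u',\mu')$ solve the obstacle problem, Lemma \ref{ito} allows the same
argument on $[s,t]$ for $t<T$. It gives
\[
|u-u'|(s,x)\le e^{LT}\EE_{s,x}|u-u'|(t,X_t).
\]
By Lemma \ref{term} the right-hand side tends to zero as $t\uparrow T$. So $u=u'$, and
$\mu=\mu'$ by the equation.
\end{dow}

\begin{stw}\label{prep}
Assume (H1)--(H3). Let $(u,\mu)$ solve OP$(\varphi,f,h)$ with $u\in\DD$, and let
$(s,x)\in[0,T)\times\R^d$. Define $Y,Z$ by (\ref{rep}) and $K$ by Lemma \ref{ito} with $F=f_u$. Then
$(Y,Z,K)$ solves RBSDE$(\varphi,f,h)$. The solution is proper in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\int_s^Tb^2dt<\infty$, $P_{s,x}$-a.s.,
\item[\rm(ii)] $E_{s,x}\int_s^T\one_Q|f_u|\,dt<\infty$ for some $Q=Q(s,x,r)$.
\end{enumerate}
\end{stw}
\begin{dow}
In view of Lemma \ref{ito}, only the behaviour at $T$ and at $s$ has to be checked. Write
\[
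f_u(t,X_t)=F_t+\beta_t\cdot Z_t,\quad\mbox{where }F_t=f(t,X_t,Y_t,0),\quad|\beta_t|\le b(t,X_t).
\]
Since $|F|\le g+L|Y|$, we have $\EE_{s,x}\int_s^T|F|\,dt<\infty$. Fix $t_0>s$ and replace $\beta$ by zero
on $[s,t_0]$. Then Lemma \ref{gir} applies, and on $[t_0,T)$
\begin{equation}\label{lin}
dY=-F\,dt-dK+Z\,dB^\beta.
\end{equation}
As $Y$ is of class (D) under $P^\beta_{s,x}$, localization gives $E^\beta_{s,x}K(t_0,T)<\infty$. The
local martingale $\int_{t_0}^\cdot Z\,dB^\beta$ is then of class (D), so it converges at $T$ and
$\int_{t_0}^T|Z|^2dt<\infty$. With $K\{T\}=0$ we get (\ref{fin}) for $t=t_0$. It follows that $Y_{T-}$
exists, and it equals $\varphi(X_T)$ by Lemma \ref{term}.

Now let $\tau>s$ be the exit time of $(t,X_t)$ from a small cylinder $Q(s,x,r)$. In case (i),
stop also when $\int_s^tb^2d\theta=1$, and keep the original $\beta$ on $[s,\tau]$, with $\beta=0$
afterwards. Then $P^\beta_{s,x}$ is a probability measure by Novikov's criterion, and
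$E^\beta_{s,x}\le\EE_{s,x}$ on nonnegative variables by Fatou's lemma. In case (ii) take $\beta=0$
and $F=f_u$.

In both cases (\ref{lin}) holds on $(s,\tau]$, $Y$ is bounded there, and
$E^\beta_{s,x}\int_s^\tau|F|\,dt<\infty$. Hence $E^\beta_{s,x}K(s,\tau]<\infty$, and
$N_t=Y_t-Y_s+\int_s^tF\,d\theta+K(s,t]$ is continuous on $[s,\tau]$. Let
$\tau'=\inf\{t:|N_t|=1\}\wedge\tau$. Then $\tau'>s$, and
$E^\beta_{s,x}\int_{t_0\wedge\tau'}^{\tau'}|Z|^2dt\le4$ for every $t_0>s$. This gives (\ref{fin}) for $t=s$.
\end{dow}

We come to the main result.

\begin{tw}\label{main}
Assume (H1)--(H3).
\begin{enumerate}
\item[\rm(i)] OP$(\varphi,f,h)$ has a unique solution $(u,\mu)$ with $u\in\DD$. It satisfies
$|u|\le2e^{LT}\Delta_0$.
\item[\rm(ii)] For every $(s,x)\in[0,T)\times\R^d$, RBSDE$(\varphi,f,h)$ has a unique solution.
It satisfies (\ref{rep}), and (\ref{rev}) for all Borel $\xi\ge0$. It is proper if
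$\int_s^Tb^2(t,X_t)\,dt<\infty$, $P_{s,x}$-a.s.
\item[\rm(iii)] For each $n$, PDE$(\varphi,f+n(y-h)^-)$ has a unique solution $u_n\in\DD$. We
have $u_n\uparrow u$ locally uniformly on $[0,T)\times\R^d$, $\nabla u_n\to\nabla u$ in
$\Lp_2^{loc}(\breve Q_T)$, and $n(u_n-h)^-\to\mu$ vaguely on $\breve Q_T$.
\end{enumerate}
\end{tw}
\begin{dow}
By (H3), $\Delta_0\le\Delta_N+(2+T)N$ is locally bounded. By the lower bound for $p$,
$\varphi\in\Lp_1^{loc}(\R^d)$ and $g\in\Lp_1^{loc}(\breve Q_T)$. Since
$\EE_{s,x}\int_s^{s+\eps}g\,dt\le N\eps+\Delta_N(s,x)$, we also have
\begin{equation}\label{kato}
\lim_{\eps\to0}\sup_{(s,x)\in\KK}\EE_{s,x}\int_s^{s+\eps}g\,dt=0\quad\mbox{for every }\KK.
\end{equation}
Put
\begin{equation}\label{trunc}
\varphi_n=\varphi\one_{\{|\varphi|+|x|\le n\}},\quad f_n=f\one_{\{b+g+|x|\le n\}},\quad
h_n=h\wedge(n-|x|).
\end{equation}
By (R), PDE$(\varphi_n,f_n+n(y-h_n)^-)$ has a bounded solution, which we denote by $u_n$ in
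Steps 1--4. The pair $(Y^n,Z^n)=(u_n,\sigma\nabla u_n)(t,X_t)$ solves the corresponding BSDE
from every point. Let $\mu_n=n(u_n-h_n)^-$. Note that $|f_n|\le g+L|y|+b|z|$ and that $\mu_n=0$
on $\{u_n\ge h\}$. Each use of Lemma \ref{comp} below rests on these two facts and on
Tanaka's formula.
\medskip

{\em Step 1. A priori bound.} Let $N\ge0$, and let $\psi$ solve $\psi'=-L\psi-N$, $\psi(T)=N$.
For a stopping time $\tau$ put
\[
\tau^*=\inf\{t\ge\tau:Y^n_t\le h(t,X_t)\}\wedge T.
\]
The process $(Y^n-\psi)^+$ satisfies (\ref{sub}) on $[\tau,\tau^*]$ with $L'=L$ and $G=(g-N)^+$.
The process $(-Y^n-\psi)^+$ satisfies the same inequality on $[\tau,T]$. Both terminal values
are at most $(|\varphi(X_T)|-N)^++(h(\tau^*,X_{\tau^*})-N)^+$. By Lemma \ref{comp},
\begin{equation}\label{apr}
\sup_\tau\EE_{s,x}(|Y^n_\tau|-\psi(0))^+\le2e^{LT}\Delta_N(s,x).
\end{equation}
For $N=0$ this gives $|u_n|\le2e^{LT}\Delta_0$.
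\medskip

{\em Step 2. Equicontinuity.} Fix $\KK$ and a compact neighbourhood $\KK'$ of it in
$[0,T)\times\R^d$. We consider only cylinders contained in $\KK'$, and $n$ so large that $h_n=h$
on $\KK'$. If $h\equiv-\infty$, all terms involving $h$ are to be omitted. Put
\[
M=\sup_n\sup_{\KK'}|u_n|+\sup_{\KK'}h^+,\qquad
J(r)=\sup_{(s,x)\in\KK'}\EE_{s,x}\int_s^{s+2r^2}(g+LM)\,dt.
\]
By (\ref{kato}), $J(0+)=0$. In this step Lemma \ref{comp} is used with $L'=0$ and $G=g+LM$.

Let $(s,x)\in\KK$, $Q=Q(s,x,r)$, and let $\tau$ be the exit time of $(t,X_t)$ from $Q$. On $Q$ we
have $\mu_n\ge n(\min_Qh-u_n)^+$. Hence $D_t=e^{-n(t-s)}(\min_Qh-Y^n_t)^+$ satisfies (\ref{sub}) on
$[s,\tau]$, and
\[
(h-u_n)^+(s,x)\le\osc_Qh+M\EE_{s,x}e^{-n(\tau-s)}+J(r).
\]
Let $n\to\infty$, using (\ref{tail}), and then let $r\to0$. As $\KK$ is arbitrary,
\begin{equation}\label{pen}
(h-u_n)^+\to0\quad\mbox{locally uniformly on }[0,T)\times\R^d.
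\end{equation}

Let $c_1$ be the constant of Lemma \ref{low}. By (\ref{tail}) there is $R\ge2$ such that,
for every $r$ and every admissible drift, the path moves a distance $(R-1)r$ within time
$2r^2$ with probability at most $c_1/2$. Let $(s_0,x_0)\in\KK$ and put
\[
Q'=Q(s_0,x_0,r),\quad Q=Q(s_0,x_0,Rr),\quad t_1=s_0+2r^2.
\]
Let $m^+$ and $m^-$ be the maximum and the minimum of $u_n$ on $Q$, and let $\bar h=\max_Qh$. For
$(s,x)\in Q'$ let $\tau$ be the minimum of $t_1$ and the exit time from $B(x_0,Rr)$. If
$E\subset B(x_0,r)$ fills at least half of this ball, then
\[
P^\beta_{s,x}(\tau=t_1,\ X_{t_1}\in E)\ge c_1/2\quad\mbox{for all admissible }\beta.
\]

Suppose that $u_n(t_1)\ge(m^++m^-)/2$ on such a set $E$. Lemma \ref{comp} for $D=m^+-Y^n$ on
$[s,\tau]$ gives
\[
m^+-u_n(s,x)\le(1-c_1/4)(m^+-m^-)+J(r),\quad(s,x)\in Q'.
\]
Otherwise $u_n(t_1)\le(m^++m^-)/2$ on such a set. Lemma \ref{comp} for $D=(Y^n\vee\bar h)-m^-$ then
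gives
\[
u_n(s,x)-m^-\le(1-c_1/4)(m^+-m^-)+\max_Q(\bar h-u_n)^++J(r),\quad(s,x)\in Q'.
\]
In either case
\begin{equation}\label{osc}
\osc_{Q'}u_n\le(1-c_1/4)\osc_Qu_n+\osc_Qh+\max_Q(h-u_n)^++J(r).
\end{equation}
Put $w(r)=\limsup_n\sup_{(s,x)\in\KK}\osc_{Q(s,x,r)}u_n$. For small $r$ this function is bounded and
nondecreasing. By (\ref{pen}) and (\ref{osc}), $w(0+)\le(1-c_1/4)w(0+)$, so $w(0+)=0$. Since each
$u_n$ is continuous, the sequence is equicontinuous on $\KK$.

Passing to a subsequence, we may assume that $u_n\to u$ locally uniformly on
$[0,T)\times\R^d$. Put $u(T)=\varphi$. Then $u\ge h$ by (\ref{pen}), and $u\in\DD$ by (\ref{apr}) and
Fatou's lemma.
\medskip

{\em Step 3. The equation.} By Lemma \ref{cac}, $\{\nabla u_n\}$ is bounded in
$\Lp_2^{loc}(\breve Q_T)$. So $\{(f_n)_{u_n}\}$ is bounded in $\Lp_1^{loc}(\breve Q_T)$. By the equation, the
same is true of the nonnegative functions $\mu_n$. For $v=u_n-u_m$ and
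$0\le\zeta\in C_c^\infty(\breve Q_T)$, formula (\ref{chain}) gives
\[
\int\zeta|\sigma\nabla v|^2
=-\int\Big(v^2\frac{\partial\zeta}{\partial t}+v\,a\nabla v\cdot\nabla\zeta+2\zeta v\LL v\Big)
\le C_\zeta\sup_{\mathrm{supp}\,\zeta}|v|.
\]
Thus $\nabla u_n\to\nabla u$ in $\Lp_2^{loc}$. As $b\in\Lp_2^{loc}$, it follows that $(f_n)_{u_n}\to f_u$ in
$\Lp_1^{loc}$. Therefore $\mu_n$ converges vaguely to a positive measure $\mu$, and
$\LL u=-f_u-\mu$. On a compact subset of $\{u>h\}\cap\breve Q_T$ we have $\mu_n=0$ for large $n$.
Hence $\mu\{u>h\}=0$.
\medskip

{\em Step 4. The terminal condition.} Let $\chi\in C_c(\R^d)$, $t\in(0,T)$ and $\xi=\chi(X_t)$. We
work under $P_{0,0}$. Apply Lemma \ref{comp} to $(Y^n-\xi)^+$ on $[t,t^*]$, with $t^*$ as in Step 1,
and to $(\xi-Y^n)^+$ on $[t,T]$. We get
\begin{align*}
E_{0,0}|Y^n_t-\xi|\le2e^{LT}\sup_{\tau\ge t}\EE_{0,0}\Big(&|\varphi_n(X_T)-\xi|+(h(\tau,X_\tau)-\xi)^+\\
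&+\int_t^T(g+L\|\chi\|_\infty)\,d\theta\Big).
\end{align*}
By (H3) and Corollary \ref{cor}(ii), $\EE_{0,0}|\varphi_n-\varphi|(X_T)\to0$. So the inequality holds
with $u(t,X_t)$ and $\varphi$ in place of $Y^n_t$ and $\varphi_n$.

Replacing $h,g$ by $h\wedge N,g\wedge N$ changes the supremum by at most $\Delta_N(0,0)$. Let
$t\uparrow T$, using (\ref{tail}), the continuity of $h$ and $\chi$, and $h(T)\le\varphi$. Then let
$N\to\infty$. This gives
\[
\limsup_{t\uparrow T}E_{0,0}|u(t)-\chi|(X_t)\le4e^{LT}\EE_{0,0}|\varphi-\chi|(X_T).
\]
By the lower bound for $p$, for every ball $O$,
\[
\limsup_{t\uparrow T}\|u(t)-\varphi\|_{\Lp_1(O)}\le C_O\,\EE_{0,0}|\varphi-\chi|(X_T).
\]
The right-hand side can be made arbitrarily small: first truncate $\varphi$ using (H3),
and then use Corollary \ref{cor}(ii). So $(u,\mu)$ solves OP$(\varphi,f,h)$. Together with
Theorem \ref{uniq}, Lemma \ref{ito} and Proposition \ref{prep}, this proves (i) and (ii).
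\medskip

{\em Step 5. Penalization.} The data $(\varphi,f+n(y-h)^-,-\infty)$ satisfy (H1)--(H3), with
$L+n$ and $g+nh^+$ in place of $L$ and $g$. By (i) and (ii), the solutions $u_n$ of (iii) exist,
are unique and are represented by BSDEs. On $\{u_n>u_{n+1}\}$ we have
$n(u_n-h)^-\le(n+1)(u_{n+1}-h)^-$. Lemma \ref{comp} for $(Y^n-Y^{n+1})^+$ therefore gives
$u_n\le u_{n+1}$. Steps 1--4 apply without change when (\ref{trunc}) is replaced by
$\varphi_n=\varphi$, $f_n=f$, $h_n=h$. By Theorem \ref{uniq} every subsequential limit is $(u,\mu)$,
which proves (iii).
\end{dow}

The next theorem shows that (H3) cannot be weakened.

\begin{tw}\label{nec}
Assume (H1), (H2b), and let $g:Q_T\to[0,\infty)$ be Borel. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] (H3) holds,
\item[\rm(ii)] OP$(\varphi,f,h)$ has a solution with $u\in\DD$ for every Borel $f$ satisfying (H2a),
\item[\rm(iii)] OP$(\varphi,g+b|z|,h)$ has a solution with $u\in\DD$.
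\end{enumerate}
\end{tw}
\begin{dow}
It remains to derive (i) from (iii). The terms of $\Delta_N$ containing $\varphi$ and $h$ tend to
zero because $u\in\DD$, $u(T)=\varphi$ and $u\ge h$. By (a), $g\in\Lp_1^{loc}(\breve Q_T)$. Let
$Y_t=u(t,X_t)$. By Lemma \ref{ito}, for every admissible $\beta$ and $t_0>s$ the process
$Y+\int_{t_0}^\cdot g\,dt$ is a local $P^\beta_{s,x}$-supermartingale on $[t_0,T)$. Since $Y$ is of class
$(D_b)$ and continuous at $s$,
\begin{equation}\label{sup}
\EE_{s,x}\int_\tau^tg\,d\theta\le\EE_{s,x}|Y_\tau-Y_t|
\end{equation}
for stopping times $s\le\tau\le t<T$. Both sides tend to zero uniformly on $\KK$ in the following
two situations:
\begin{itemize}
\item $\tau=s$, $t=s+\eps$ and $\eps\to0$, by (\ref{tail}), (\ref{ui}) and the continuity of $u$;
\item $\tau=t_1\le t$ and $t_1\uparrow T$, by Lemma \ref{term}.
\end{itemize}
It remains to treat $[s+\eps,t_1]$ for fixed small $\eps$ and $T-t_1$. Put
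\[
\tau_N=\inf\Big\{t\ge s+\eps:\int_{s+\eps}^t(g-N)^+d\theta\ge\eps\Big\}\wedge t_1.
\]
By Corollary \ref{cor}(ii), $\PP_{s,x}(\tau_N<t_1)\to0$ uniformly on $\KK$. By (\ref{sup}) and
(\ref{ui}),
\[
\EE_{s,x}\int_{s+\eps}^{t_1}(g-N)^+d\theta\le\eps+\EE_{s,x}|Y_{\tau_N}-Y_{t_1}|\to\eps
\]
uniformly on $\KK$ as $N\to\infty$. This proves (H3).
\end{dow}

We turn to explicit conditions on the data, starting with the Lipschitz case.

\begin{wn}\label{lip}
Assume (H1), and (H2a) with bounded $b$. Suppose that for some $k>0$ we have
$h\le ke^{k|x|}$, $e^{-k|x|}\varphi\in\Lp_1(\R^d)$ and $e^{-k|x|}g\in\Lp_1(Q_T)$. Suppose also that
\begin{equation}\label{kato0}
\lim_{\eps\to0}\sup_{(s,x)\in\KK}E_{s,x}\int_s^{s+\eps}g(t,X_t)\,dt=0\quad\mbox{for every }\KK.
\end{equation}
Then Theorem \ref{main} applies, and the solution of the RBSDE is proper for every $(s,x)$.
\end{wn}
\begin{dow}
The term of $\Delta_N$ containing $h$ is handled by (\ref{tail}). Let $(s,x)\in\KK$. For small
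$\eps$ the set $[s,s+\eps]\times\bar B(x,1)$ lies in a fixed $\KK'$. By Lemma \ref{proj} and (A), the
density of $X_t$ at $y$ under $P^\beta_{s,x}$ is at most $C_{\eps,\KK}e^{-k|y|}$ for $(t,y)$ outside this
set. So the other two terms of $\Delta_N$ are bounded by
\[
C_{\eps,\KK}\big(\|e^{-k|y|}(|\varphi|-N)^+\|_1+\|e^{-k|y|}(g-N)^+\|_1\big)+\EE_{s,x}\xi,
\]
where $\xi=\int_s^{s+\eps}\one_{\KK'}g\,dt$. By Schwarz's inequality and the Markov property,
\[
\EE_{s,x}\xi\le C(E_{s,x}\xi^2)^{1/2}\le C\sup_{(t,y)\in\KK'}E_{t,y}\int_t^{t+\eps}g\,d\theta.
\]
Letting $N\to\infty$ and then $\eps\to0$ gives (H3).
\end{dow}

Condition (\ref{kato0}) and local integrability of $\varphi$ are consequences of (H3), so by
Theorem \ref{nec} they cannot be dropped. By Schwarz's inequality, (\ref{old}) implies
(\ref{kato0}), and the data of \cite{K1} satisfy all the assumptions of Corollary \ref{lip}. For
the solution constructed in \cite{K1}, $E_{s,x}\sup_t|Y_t|^2$ is locally bounded. That solution
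therefore belongs to $\DD$ and coincides with ours.

For unbounded $b$ we need two quantitative consequences of Proposition \ref{key}. The
proof of the second adapts an iteration of maximal functions known for harmonic
measure (cf. \cite{BL}).

\begin{lm}\label{quant}
Assume (H2b).
\begin{enumerate}
\item[\rm(i)] Let $\vartheta\in(0,2]$ and $V\ge0$. If $\int_{Q(s,x,r)}V\le r^{d+\vartheta}$ for all $(s,x)$
and $r\le\sqrt T$, then $\EE_{s,x}\int_s^tV\,d\theta\le C_\vartheta(t-s)^{\vartheta/2}$.
\item[\rm(ii)] There is $p_0<\infty$, depending only on
$d,\lambda,\Lambda,T,\gamma,C_0,\|\kappa\|_1$, such that for all Borel $E$,
\[
\PP_{s,x}(X_T\in E)\le C\big((T-s)^{-d/2}|E|\big)^{1/p_0}.
\]
\end{enumerate}
\end{lm}
\begin{dow}
(i) We may assume that $V$ is bounded. Then the best constant $M$ in the asserted
inequality is finite. Let $t=s+2r^2$ and $\xi=\int_{s+r^2}^tV\,d\theta$. By conditioning,
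$\EE_{s,x}\xi^2\le2M^2r^{2\vartheta}$. Apply (\ref{occ}) to the restriction of $V/(Nr^\vartheta)$ to
$[s+r^2,t]\times B(x,Rr)$. Together with (\ref{tail}) this gives, for $R\ge1$,
\[
\PP_{s,x}(\xi>Nr^\vartheta)\le\omega(CR^d/N)+Ce^{-cR^2}.
\]
Given $\eps>0$, choose $R$ and then $N$ to make this at most $\eps^2/2$. By Schwarz's inequality
$\EE_{s,x}\xi\le(N+\eps M)r^\vartheta$. Adding the integral over $[s,s+r^2]$ we get
$2^{\vartheta/2}M\le M+N+\eps M$. It suffices to take $\eps<2^{\vartheta/2}-1$.

(ii) By Lemma \ref{proj} we may assume that $\beta_t=\bar\beta(t,X_t)$. For $0<|E|<\infty$ put
$v_E(t,y)=P^\beta_{t,y}(X_T\in E)$. By (R), $v_E(t,X_t)$ is a continuous $P^\beta_{s,x}$-martingale with
terminal value $\one_E(X_T)$. By (\ref{tail}) and (\ref{ac}) there are constants $R$ and
$\eps\in(0,1)$ such that, with $O=B(y,R\sqrt{T-t})$,
\begin{equation}\label{dens}
v_O(t,y)\ge7/8,\quad\mbox{and}\quad v_E(t,y)\ge1/4\ \mbox{ implies }\ |E\cap O|>\eps|O|.
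\end{equation}
Let $E^*$ be the union of all open balls $O$ with $|E\cap O|>\eps|O|$. By the maximal
inequality, $|E^*|\le2^{p_0}|E|$, where $2^{p_0}=3^d/\eps$.

Suppose that $v_E(s,x)<1/4$, and let $\tau$ be the first time at which the martingale
reaches $1/4$. If it never does, its terminal value is zero. Hence
$v_E(s,x)=\frac14P^\beta_{s,x}(\tau<T)$. By (\ref{dens}), $v_{E^*}(\tau,X_\tau)\ge7/8$ on $\{\tau<T\}$, so
$v_{E^*}(s,x)\ge2v_E(s,x)$.

Iterate $E\mapsto E^*$ until the value at $(s,x)$ is at least $1/4$. The number $n\ge0$ of steps
satisfies $2^nv_E(s,x)\le1$. By (\ref{dens}) for the last set, $c(T-s)^{d/2}\le2^{np_0}|E|$. These
two inequalities give (ii).
\end{dow}

\begin{wn}\label{sing}
Assume (H1), (H2). Suppose that for some $k>0$, $p>p_0$ and $\vartheta\in(0,2]$ we have
$h\le ke^{k|x|}$, $e^{-k|x|}\varphi\in\Lp_p(\R^d)$, and
\begin{equation}\label{mor}
\int_{Q(s,x,r)}g\le ke^{k|x|}r^{d+\vartheta},\quad(s,x)\in Q_T,\ r\le\sqrt T.
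\end{equation}
Then (H3) holds, so Theorem \ref{main} applies. Moreover:
\begin{enumerate}
\item[\rm(i)] If $\varphi$ has at most exponential growth, then so does $u$, and $(u,\mu)$ is the
only solution with this property.
\item[\rm(ii)] If $h$ is locally H\"older continuous or $h\equiv-\infty$, then $u$ is locally H\"older
continuous on $[0,T)\times\R^d$, and the solution of the RBSDE is proper for every $(s,x)$.
\end{enumerate}
\end{wn}
\begin{dow}
By (\ref{tail}), $\EE_{s,x}\sup_te^{m|X_t|}\le C_me^{m|x|}$ for every $m>0$. This takes care of $h$. By
Lemma \ref{quant}(ii), $e^{-k|X_T|}|\varphi(X_T)|$ has a locally bounded $\EE_{s,x}$-moment of some
order greater than one. By H\"older's inequality so does $|\varphi(X_T)|$, which takes care of
$\varphi$.

Let $g_j=g\one_{\{j\le|x|<j+1\}}$. By Lemma \ref{quant}(i), conditioning at the first time when
$|X|\ge j$, and (\ref{tail}),
\[
\EE_{s,x}\int_s^tg_j\,d\theta\le C\exp\big(kj-c((j-|x|)^+)^2\big)(t-s)^{\vartheta/2}.
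\]
These bounds are summable in $j$, locally uniformly in $x$, and
\begin{equation}\label{gsum}
\EE_{s,x}\int_s^tg\,d\theta\le Ce^{k|x|}(t-s)^{\vartheta/2}.
\end{equation}
For fixed $j$, the integral of $(g_j-N)^+$ over $Q(s,x,r)$ is at most
$\min(C_jr^{d+\vartheta},\|(g_j-N)^+\|_1)\le\eps_Nr^{d+\vartheta/2}$, where $\eps_N\to0$. Lemma
\ref{quant}(i) with $\vartheta/2$ now completes the proof of (H3).

Assertion (i) follows from (\ref{gsum}), the bound $|u|\le2e^{LT}\Delta_0$ and Theorem \ref{uniq}.

In (ii), (\ref{gsum}) gives $J(r)\le Cr^\vartheta$. Letting $n\to\infty$ in (\ref{osc}), we get for some
$\alpha>0$
\[
\osc_{Q(s,x,r)}u\le(1-c_1/4)\osc_{Q(s,x,Rr)}u+Cr^\alpha
\]
for $(s,x)\in\KK$ and small $r$. Iteration gives H\"older continuity. By Lemma \ref{cac},
(\ref{b2}) and (\ref{mor}), we then have $\int_{Q(s,x,r)}|f_u|\le Cr^{d+\alpha'}$ locally, for some
$\alpha'>0$. By Lemma \ref{quant}(i), condition (ii) of Proposition \ref{prep} holds at every point.
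\end{dow}

By H\"older's inequality, (\ref{mor}) holds (with a larger $k$) if
$e^{-k|x|}g\in\Lp_{p,q}(Q_T)$ for some $p,q\ge1$ with $2/q+d/p<2$.

Finally we show that the range of form-bounds cannot be enlarged. The example is a
logarithmic refinement of the familiar one of a Bessel process of dimension less
than two (see the discussion in \cite{Ki,KS2}).

\begin{tw}\label{sharp}
Let $d\ge2$, $a=I$ and $\delta>1$. There are a function $b=b(x)$ with form-bound $\delta$ and an
obstacle $h\in C_c(Q_T)$ with $h\le0$ for which OP$(0,-b|z|,h)$ has two bounded solutions. For
every $(s,x)\in[0,T)\times\R^d$, RBSDE$(0,-b|z|,h)$ has two solutions with bounded $Y$. If $d\ge3$,
then $b$ can be chosen to satisfy (\ref{form}) with any given $\gamma>4/(d-2)$.
\end{tw}
\begin{dow}
Let $k>1$, $\ell=\log(1/|x|)$ and
\[
b(x)=\frac1{2|x|}\Big(d-2+\frac k\ell\Big)\one_{\{0<|x|<1/e\}}.
\]
Let $d\ge3$ and $k'=k/(d-2)$. Where $\ell\ge2k'/\eps+k'/2$ we have
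$b^2\le(1+\eps)(d-2)^2/(4|x|^2)$. Elsewhere $b^2\le Ce^{4k'/\eps}$. By Hardy's inequality,
(\ref{form}) holds with $\kappa=0$ and $\gamma=4k/(d-2)$. In particular $b$ has every form-bound
greater than $1$.

For $d=2$ we use Leray's inequality $\int\eta^2/(4|x|^2\ell^2)\le\int|\nabla\eta|^2$, valid for $\eta$
supported in the unit disc. With a cut-off function it shows that $b$ has every
form-bound greater than $k^2$. In both cases we take $k$ close to $1$.

Fix $0<\alpha<k-1$. Let $w=\ell^{-\alpha}$ for $0<|x|<1/e$, $w(0)=0$, and $w=1$ elsewhere. Then $w$ is
continuous, $\nabla w\in\Lp_2$ and $b|\nabla w|\in\Lp_1$. For $0<|x|<1/e$ we have
$|\nabla w|=\alpha|x|^{-1}\ell^{-1-\alpha}$ and
\[
\tfrac12\Delta w-b|\nabla w|=-\frac{\alpha(k-1-\alpha)}{2|x|^2\ell^{2+\alpha}}\le-c
\]
for some $c\in(0,1/T)$. The flux of $\nabla w$ through $\partial B(0,r)$ tends to zero with $r$, so the
inequality holds in the sense of distributions on $B(0,1/e)$. Put
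\[
h(t,x)=\min\{0,\,w(x)-c(T-t)\}.
\]
Then $h$ is continuous, its support is a compact subset of $[0,T]\times B(0,1/e)$, $h(T)=0$,
and $h(t,0)<0$ for $t<T$. Apply (\ref{chain}) with smooth concave nondecreasing approximations
of $\min\{0,\cdot\}$. This shows that $\mu=b|\nabla h|-\LL h$ is a positive measure. Hence both
$(0,0)$ and $(h,\mu)$ solve OP$(0,-b|z|,h)$.

The zero triple solves the RBSDE. By Lemma \ref{ito}, $Y_t=h(t,X_t)$ and $Z_t=\nabla h(t,X_t)$ satisfy
the equation on compact subintervals of $(s,T)$, with the measure $K$ corresponding to $\mu$.
Since $X_T\ne0$ a.s., $Y$, $Z$ and $K$ vanish near $T$. So this triple is a solution too. It is not
the zero solution, because $P_{s,x}(h(t,X_t)<0)>0$ for $s<t<T$.
\end{dow}

\begin{thebibliography}{99}

\bibitem{Aro} D.G. Aronson, Non-negative solutions of linear parabolic equations,
{\em Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.

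\bibitem{BL} B. Bennewitz and J.L. Lewis, On weak reverse H\"older inequalities for
nondoubling harmonic measures, {\em Complex Var. Theory Appl.} 49 (2004), 571--582.

\bibitem{EKPPQ} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and M.C. Quenez,
Reflected solutions of backward SDE's, and related obstacle problems for PDE's,
{\em Ann. Probab.} 25 (1997), 702--737.

\bibitem{FGMZ} F. Farroni, L. Greco, G. Moscariello and G. Zecca, Noncoercive
quasilinear elliptic operators with singular lower order terms, arXiv:2006.14885.

\bibitem{Gy} I. Gy\"ongy, Mimicking the one-dimensional marginal distributions of
processes having an It\^o differential, {\em Probab. Theory Related Fields} 71 (1986),
501--516.

\bibitem{Ki} D. Kinzebulatov, Laplacian with singular drift in a critical borderline
case, arXiv:2309.04436.

\bibitem{KS1} D. Kinzebulatov and Yu.A. Sem\"enov, Sharp solvability for singular SDEs,
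{\em Electron. J. Probab.} 28 (2023), article no. 69.

\bibitem{KS2} D. Kinzebulatov and Yu.A. Sem\"enov, Feller generators with singular
drifts in the critical range, arXiv:2405.12332.

\bibitem{K1} T. Klimsiak, Reflected BSDEs and continuous solutions of parabolic
obstacle problem for semilinear PDEs in divergence form, arXiv:0912.2193.

\bibitem{K2} T. Klimsiak, Reflected BSDEs and the obstacle problem for semilinear PDEs
in divergence form, {\em Stochastic Process. Appl.} 122 (2012), 134--169;
arXiv:1810.03392.

\bibitem{KR} T. Klimsiak and A. Rozkosz, Obstacle problem for semilinear parabolic
equations with measure data, {\em J. Evol. Equ.} 15 (2015), 457--491; arXiv:1301.5795.

\bibitem{KrS} N.V. Krylov and M.V. Safonov, A certain property of solutions of parabolic
equations with measurable coefficients, {\em Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980),
161--175.

\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations,
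{\em Amer. J. Math.} 80 (1958), 931--954.

\bibitem{Roz} A. Rozkosz, Backward SDEs and Cauchy problem for semilinear equations in
divergence form, {\em Probab. Theory Related Fields} 125 (2003), 393--407.

\bibitem{Str} D.W. Stroock, Diffusion semigroups corresponding to uniformly elliptic
divergence form operators, {\em S\'eminaire de Probabilit\'es XXII}, Lecture Notes in
Math. 1321, Springer, 1988, 316--347.

\bibitem{Zh} T. Zhang, A probabilistic approach to Dirichlet problems of semilinear
elliptic PDEs with singular coefficients, {\em Ann. Probab.} 39 (2011), 1502--1527;
arXiv:1211.3820.

\end{thebibliography}

\end{document}
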